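# Direct access to MSO query answers takes Θ(log log n) time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fix a query in monadic second-order logic (MSO). Direct access asks for its j-th answer on a preprocessed input of size n. The best known access time after linear preprocessing was O(log n). We show that the optimal time on words is Θ(log log n), and we determine the time–space trade-off. The upper bound holds for every MSO-definable order of the answers. The lower bound is unconditional and holds for a quantifier-free query in lexicographic order. On trees, lexicographic access also takes Θ(log log n) time, while constant time suffices if the algorithm may choose the order.

## 1. Introduction

Fix an MSO formula Φ(x₁,…,x_k) with first-order free variables, and a linear order on its answers. We consider three operations, with ranks starting at 0:

- access(j) returns the answer of rank j;
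- rank(p̄) returns the rank of the answer p̄;
- jump(p̄,d) returns access(rank(p̄)+d).

Algorithms run on a word RAM with Θ(log n)-bit words, so arithmetic on numbers of size n^{O(1)} takes constant time. All bounds are deterministic and worst-case, and constants depend on the formulas. We write [m] = {0,…,m−1}.

### Previous results

The following bounds hold after linear preprocessing.

- Bagan [2] obtained O(log n) access on trees and on structures of bounded treewidth, in an order chosen by the algorithm.
- Bourhis, Capelli, Mengel and Riveros [8] obtained O(log² n) access on words in lexicographic order. Muñoz [13] improved this to O(log n).
- For MSO-definable orders on words, Bojańczyk [5] moves from one answer to the next in constant time. Lohrey [12] extended this to grammar-compressed words.

Constant access time is known for first-order queries on structures of bounded degree [3]. For MSO on uncompressed words or trees, to our knowledge, neither a sublogarithmic upper bound nor a superconstant lower bound was known.

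### New results

Put T_τ(d) = log(2 + log_τ(d+1)).

**Theorem 1.** Fix Φ and an MSO-definable linear order on its answers. Given a word of length n and 2 ≤ τ ≤ n, one can build in time O(nτ) a structure that supports rank in time O(1), access(j) in time O(T_τ(j)), and jump(p̄,d) in time O(T_τ(|d|)).

With linear preprocessing, access therefore takes O(log log n) time and a jump takes O(log log(|d|+4)) time.

**Theorem 2.** There is a quantifier-free query Φ₀(x,y,z) on words with the following property for lexicographic order. Consider a deterministic cell-probe structure with S ≥ n cells of ω ≥ log n bits, and put κ = Sω/n. Then access needs Ω(T_κ(n)) − O(1) probes. For d ≤ n, jumps of length at most d need Ω(T_κ(d)) − O(1) probes.

For κ = O(τ log n) we have T_κ(n) = Ω(T_τ(n)). Hence **the optimal access time in space O(nτ) is Θ(T_τ(n))**. In particular, it is Θ(log log n) in both linear and n·polylog(n) space.

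Polyregular functions are exactly the MSO string-to-string interpretations [6]. The same bounds hold for computing the j-th letter of f(w) for a fixed polyregular f: the upper bound for every f, and the lower bound for some f.

**Theorem 3.** Fix an MSO query on ordered labelled trees. After linear preprocessing:

(a) access in the lexicographic order induced by preorder takes O(log log n) time;

(b) access in an order chosen by the algorithm takes O(1) time.

Part (a) is optimal by Theorem 2. Part (b) removes the logarithm from Bagan's bound for first-order free variables. It extends to bounded treewidth by the standard reduction to trees used in [2].

Our results concern static, uncompressed inputs. We do not treat the updates supported in [8, 13].

### Method

The main tool in [12], following [5], is a factorization tree of constant height together with an exchange argument. Interior children of an idempotent node have the same context, so a uniquely defined position cannot lie in the middle of a long run of them.

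We use this idea for counting. If one interior child contains an answer, all of them do, so a jump of length d only needs to search O(d) children. Idempotence also makes differences of counting matrices nilpotent, which gives exact counts in constant time. One factorization tree at each of O(log log n) scales then gives Theorem 1. The lower bound rests on a separate geometric argument.

## 2. Searching with weights given at query time

The following lemma is in the spirit of the slab search of Chan and Pătraşcu [9].

**Lemma 4.** Fix constants D and c. Let m ≤ B, and let 0 = N₀ ≤ N₁ ≤ … ≤ N_m be coordinatewise nondecreasing vectors in ℕ^D with entries at most B^c. After O(B^{D+4}) preprocessing, the following takes O(1) time: given λ ∈ ℕ^D and 0 ≤ j < λ·N_m, find the largest e with λ·N_e ≤ j.

*Proof.* Assume √B ≥ D(2D+1), since otherwise we can scan the vectors. Maintain a range [a,b] with λ·N_a ≤ j < λ·N_b. Put

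Δ = N_b − N_a, W = λ·Δ, F(i) = Bλ·(N_i−N_a)/W, J = B(j−λ·N_a)/W.

Compute the key y₀ = ⌊J⌋ and y_t = ⌊Bλ_tΔ_t/W⌋ for 1 ≤ t ≤ D. The nondecreasing function

G(i) = Σ_{t: Δ_t>0} y_t (N_i[t] − N_a[t])/Δ_t

depends only on the range and the key. On [a,b] it satisfies G ≤ F ≤ G+D.

For every range and key, tabulate the least a′ ∈ [a,b] with G(a′) > y₀−D and the largest b′ ∈ [a,b] with G(b′) < y₀+1. Both exist for keys that occur, because G(a) = 0 and G(b) > B−D. There are O(B^{D+3}) entries, each computed in time O(B).

The bounds on F give a′−1 ≤ e ≤ b′. If λ·N_{a′} > j, return a′−1. If λ·N_{b′} ≤ j, return b′. Otherwise continue with [a′,b′].

Since F(b′)−F(a′) < 2D+1, the new value of W is less than (2D+1)W/B. Some t had λ_tΔ_t ≥ W/D > 0, so this Δ_t shrinks by a factor of at least √B. No coordinate of Δ grows. Hence there are O(cD) rounds. ∎

## 3. Proof of Theorem 1

### 3.1 Counting in a factorization tree

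We use counting matrices as in [8, 13]. Take a trim deterministic automaton with state set Q that accepts the words annotated with answers of Φ. Its letters are pairs (a,Y), where Y is the set of variables placed at that position. Each state s determines the set X_s of variables already read.

Fix an index i; we build the structures below for each i ≤ k. Let M(a)[s,t] be the number of sets Y ⊆ {x_i,…,x_k} for which (a,Y) leads from s to t. Extend M multiplicatively to words. For nonempty u, the entry M(u)[s,t] counts placements of X_t∖X_s in u. It is therefore at most |u|^k, it is zero unless X_s ⊆ X_t, and it is at most 1 if X_s = X_t.

Let M′(u) keep only the entries of M(u) with x_i ∈ X_t∖X_s, and be zero elsewhere. Distinguishing whether x_i lies in u or in v gives

M′(uv) = M′(u)M(v) + M(u)M′(v).  (1)

Let μ(u) be the Boolean support of M(u). Then μ is a morphism into a finite monoid, and μ(u) determines the support of M′(u).

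We use Simon's theorem [16] in its linear-time form [4]. Any sequence of words is the leaf sequence of an ordered tree of height O(1) in which every inner node either has two children, or has at least three children that all have the same idempotent μ-value. Given the μ-values of the leaves, the tree is computable in time linear in their number.

Call a sequence of consecutive siblings a *run*; the root alone also counts as one. Every interval of leaves splits into O(1) runs, which are found in constant time by walking up from its ends.

**Lemma 5.** After O(n) preprocessing, M(w[I]) can be computed in O(1) time for every interval I of the input word w.

*Proof.* Build the tree over the letters of w and store M at every node. It remains to handle runs among the children u₁,…,u_m of an idempotent node.

Write P(a,b) = M(u_a⋯u_b), with P(b+1,b) the identity, and store all P(1,b). Put R_a = P(a,a) − P(1,a). For a ≤ b,

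P(a,b) = P(1,b) + R_a P(a+1,b).

By idempotence, P(a,a) and P(1,a) have the same support. They therefore agree on all entries with X_s = X_t, so R_a[s,t] = 0 unless X_s ⊊ X_t. Every product of k+1 such matrices is zero. It thus suffices to unroll the identity at most k+1 times. ∎

### 3.2 Finding one coordinate

An *instance* consists of an interval I = [l,r], a row vector α and a column vector β over ℕ with entries n^{O(1)}, and an integer j. The weight of [a,b] ⊆ I is

wt[a,b] = α M(w[l,a−1]) M′(w[a,b]) M(w[b+1,r]) β.

Weights are additive by (1). We require 0 ≤ j < wt(I). The *target* is the position p with wt[l,p−1] ≤ j < wt[l,p].

By Lemma 5 we can test in O(1) time whether a subinterval contains the target. If it does, we can *restrict* the instance to it: absorb the outer matrices into α and β, and subtract from j the weight skipped on the left. This preserves the target and does not increase j.

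The next lemma is the counting form of the exchange argument of [5, 12].

**Lemma 6.** Suppose w[I] = u₁⋯u_m, where all u_c have the same idempotent value e. If the target lies in u_c, then c = m or c ≤ j+2.

*Proof.* For 1 < c < m, the weight of u_c is positive exactly when the Boolean product

supp(α) · e · supp(M′(u_c)) · e · supp(β)

is nonzero. This condition does not depend on c. The target has positive weight. So if it lies in an interior u_c, then each of u₂,…,u_{c−1} has weight at least 1, and c−2 ≤ j. ∎

Put D = |Q|².

**Lemma 7.** Let B ≥ 2 and L = B^{2D+10} ≤ n. After O(n/√L) further preprocessing, every instance with j ≤ L² or |I| ≤ L² can be restricted in O(1) time to an interval of length at most L.

*Proof.* For consecutive factors v₁,…,v_m of w with m ≤ B, define their *table* as the structure of Lemma 4 for

N_c = min(M′(v₁⋯v_c) M(v_{c+1}⋯v_m), L^{2k}+1),

where the minimum is entrywise. These vectors are nondecreasing by (1).

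Suppose the instance has been restricted to v₁⋯v_m. Querying the table with λ[s,t] = α_sβ_t finds the factor containing the target. Indeed, if |I| ≤ L², no entry is truncated. If j ≤ L², truncation does not change whether λ·N_c ≤ j, because λ is a nonnegative integer vector.

*Preprocessing.* Cut w into blocks of length L and a remainder, and build a factorization tree over the blocks. Number the children of each node from 0. For 0 ≤ t ≤ 4D+20, a *t-group* is a run of B^t children starting at a multiple of B^t. A *stretch* is a sequence of at most B consecutive t-groups under one node.

Build the table of every stretch. There are O(Bn/L) stretches, so this costs O(B^{D+5}n/L) = O(n/√L).

*Query.* Split I into at most two partial blocks and O(1) runs. Restrict to the part containing the target. If this is a partial block, we are done.

To find the right child in a run, first test its last child. If that fails, keep only the first L²+2 children. This is trivially safe if |I| ≤ L² or the parent is binary, and it is safe by Lemma 6 otherwise.

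The remaining run splits into O(1) stretches, at most two for each t. Restrict to the right stretch and use its table to find the right group. A t-group is a stretch of (t−1)-groups, so O(1) table queries reach a single child.

Repeat with the children of that node. The tree has constant height, so we reach a block in O(1) time. ∎

**Proposition 8.** After O(nτ) preprocessing, the target can be found in time O(T_τ(j)).

*Proof.* Use Lemma 7 with B_s = 2^{2^s} for s ≥ 0. The block lengths satisfy L_{s+1} = L_s², and the total cost is O(Σ_s n/√L_s) = O(n). Scales with L_s > n need no structure.

Let B* = ⌊τ^{1/(D+5)}⌋. For every interval of length at most B*, also build an untruncated table over its letters. This costs O(nτ). Let s₀ be the largest index with L_{s₀} ≤ B*, or 0 if there is none. Then log L_{s₀} = Ω(log τ).

Given an instance, count upwards to the least s ≥ s₀ with j ≤ L_s². Apply Lemma 7 at scales s, s−1, …, s₀. Each application establishes the hypothesis |I| ≤ L² for the next. The final interval has length at most max(B*,L₀), so one table query or a constant-length scan finishes. The number of scales used is O(T_τ(j)). ∎

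The mirror-image structure finds targets counted from the right.

### 3.3 Lexicographic orders

A *signed lexicographic order* compares the coordinates in turn, each in a fixed increasing or decreasing direction.

Suppose p₁,…,p_{i−1} are fixed. At a position carrying a set Z of fixed variables, replace M(a) by the matrix that counts transitions on (a,Z∪Y) with Y ⊆ {x_i,…,x_k}. The fixed positions cut any interval into O(1) singletons and gaps.

For a gap I, let α be the initial vector times the matrices to the left of I. Let β be the matrices to the right of I times the final vector. The weight of p ∈ I is then the number of answers beginning with p₁,…,p_{i−1},p. The same product, using the modified matrix, gives this number at a singleton.

We can therefore count in O(1) time the answers with a given prefix and with x_i in a given interval. We can also find the value of x_i in the j-th such answer in time O(T_τ(j)). The three operations follow.

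- For rank, add k counts.
- For access, determine the coordinates in turn. The residual index never increases.
- For jump with d > 0, group the answers after p̄ by the first coordinate in which they differ from p̄. These groups occur in the order k,…,1. Count them to find the right group and an index less than d within it, then continue as for access. For d < 0, use the structure with all signs reversed.

### 3.4 MSO-definable orders

We use three published facts. A *for-program* has nested increasing or decreasing loops over input positions, Boolean variables and conditionals.

1. After an MSO-definable relabelling of the input word, MSO queries become first-order queries [6, Section 4].
2. Every list of tuples whose membership and linear order are first-order definable is printed by a first-order for-program [6, Section 4].
3. Reachability between states of such a program is first-order definable [5, Lemma 5.3].

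Take the resulting program for Φ and its order. Describe an execution of an output instruction by (c₀,y₁,c₁,…,y_r,c_r). Here c₀,…,c_{r−1} are the line numbers of the enclosing loops, y₁,…,y_r are their current positions, and c_r is the line of the instruction. Executions occur in lexicographic order of these descriptions, with each y_i compared in the direction of its loop.

Encode line numbers by the first few positions of the word, treating short words by brute force. Encode y_i by (y_i,1) for an increasing loop and by (1,y_i) for a decreasing loop, with signs (+,−). Pad to a common length and append the printed tuple.

By facts 1 and 3, these encodings are the answers of an MSO query Ψ. Projection to the last k coordinates is an order isomorphism from the answers of Ψ, in signed lexicographic order, to the answers of Φ. This gives access.

For rank and jump we must also invert the projection. Build the structure for Ψ a second time, with the last k variables moved to the front. A tuple p̄ has exactly one extension, and the search with j = 0 finds it in O(1) time. This proves Theorem 1. ∎

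For a polyregular function, the j-th output letter is determined by MSO tests on access(j). Lemma 5 evaluates these in constant time.

## 4. Proof of Theorem 2

Notation in this section is independent of Section 3. We eliminate probes one at a time by fixing the contents of a few cells, following the general scheme of Pătraşcu and Thorup [14]. The cells are chosen by a version of Bourgain's bush argument for Kakeya sets [7].

### 4.1 Line queries

Over the alphabet {a, b, 0, 1, +, −, #}, let Φ₀(x,y,z) say that x has label a and one of the following holds:

- y has label 0 or 1, and z has label b;
- y has label +, and either z has label b or z < x;
- y has label −, z has label a, and z ≥ x.

Consider words a^A b^A u #⋯#, where u = u₀⋯u_{m−1} is over {0,1,+,−}. Let h(s) be the number of letters + minus the number of letters − among the first s letters of u. We will have h(m) = 0.

Fix x = θA+1, where θA ∈ [A]. The three cases give A, A+θA and A−θA choices of z. So exactly A(s+θh(s)) answers have this x and have y among the first s letters of u.

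A *line query* (θ,t), with θA ∈ [A] and tA ∈ [Am], asks for the letter u_s at the unique s satisfying

s + θh(s) ≤ t < s+1 + θh(s+1).

The y-coordinate of access(θA·Am + tA) gives s. One further probe into a stored copy of the word gives u_s. A line query also asks for one output letter of a polyregular function, namely the function that prints the label of y for each answer of Φ₀.

Suppose that line queries can be answered with r probes into 2S cells. By padding, assume every query makes exactly r probes. Let G be the least power of two with G ≥ 2^{8(r+1)}κ, and put

H_{r+1} = G, H_i = H_{i+1}^{17} for 0 ≤ i ≤ r, A = H₀.

We derive a contradiction from the assumption 2A³ ≤ d ≤ n; for access, take d = n. It follows that log d ≤ 2^{O(r+1)} log κ, which is the theorem.

### 4.2 The inputs

Let m be the largest multiple of 2A² not exceeding n−2A. Then m ≥ n/2 ≥ A³. There are at most 2S ≤ 2κm cells, and ω ≤ κ.

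The word u is the single block of level 0. For 0 ≤ i ≤ r, put L = H_i² and divide each level-i block into *slots* of length 2L. A slot has the form

0^{L/2−o} +^o [a level-(i+1) block of length L] −^o 0^{L/2−o}.

Its *offset* o is any multiple of H_{i+1} in [H_i]. Blocks of level r+1 are *leaves*. Each leaf consists entirely of 0s or entirely of 1s. An input is a choice of all offsets and all leaf bits.

There are n_{i+1} = m/(2^{i+1}H_i²) blocks of level i+1. Let Z be the set of positions in leaves, so |Z| = m/2^{r+1}. For s ∈ Z, let h_i(s) be the sum of the offsets of the blocks of levels 1,…,i that contain s. Then h(s) − h_i(s) ∈ [H_i].

On these inputs, short jumps also answer line queries. Let s₀ be the start of the top-level slot containing t. The letter there is 0 and h(s₀) = 0. So (θA+1, 2A+s₀+1, A+1) is an answer, and jumping from it by A(t−s₀) < 2A³ ≤ d gives the required tuple.

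### 4.3 The invariant

At stage i, for 0 ≤ i ≤ r, the offsets of levels at most i are fixed. We maintain a set 𝓘_i of inputs with those offsets and a set Q_i of line queries, such that:

**(a)** 𝓘_i contains at least a fraction 2^{−m/H_i³} of the inputs with those offsets.

**(b)** For each query in Q_i, the addresses and contents of its first i probes are the same on all inputs in 𝓘_i.

**(c)** At least a fraction 8^{−i} of the triples (s,x,σ) ∈ Z×[H_i]×[H_i] have a *witness*. This is a query (θ,t) ∈ Q_i with

⌊θH_i⌋ = σ and |s + θ(h_i(s)+x) − t| ≤ 2i.

At stage 0 take all inputs and all queries. A witness is θ = σ/A and t = s+θx. The padding at the end of the last slot ensures t < m.

We now pass from stage i < r to stage i+1. Write

H = H_i, K = H_{i+1}, R = H/K, δ = 8^{−i}, η = δ/2^{r+3}, ρ = ηδ/16.

Then H = K^{17}, δ ≥ η ≥ ρ ≥ 1/K, and K ≥ 256κ.

### 4.4 Choosing the cells

A *point* is an element of Z×[H]. For σ ∈ [H], a *σ-strip* is a class of points (s,x) with the same level-i block and the same value of ⌊s+σx/H⌋. A strip has at most one point for each x. Level-i blocks have length at least H, so there are at most 2m strips for each σ.

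A σ-strip is *live* if it contains a point (s,x) for which (s,x,σ) has a witness. Choose one such witness (θ,t) for each live strip. *Colour* the strip with the address of probe i+1 of that query, which is well defined by (b).

Every point (s′,x′) of this strip satisfies |s′−s+σ(x′−x)/H| < 1. Also |θ−σ/H| < 1/H. Hence

|s′ + θ(h_i(s′)+x′) − t| ≤ 2i+2.  (2)

Say that σ, and each σ-strip, has *class* ⌊σ/R⌋ ∈ [K]. There are N = |Z|HK pairs (P,b) of a point and a class. Such a pair is *rich* if P lies on at least δR/2 live strips of class b. By (c), at least δN/2 pairs are rich. A colour *covers* (P,b) if P lies on a live strip of class b with that colour.

**Claim.** In every set of at least δN/4 rich pairs, some colour covers at least HK⁵ pairs.

*Proof.* For some class b, the points paired with b form a set V with |V| ≥ δ|Z|H/4 = ηmH. Consider only strips of class b.

First suppose that at least half the points of V lie on strips of at least K⁷ different colours. There are at most 2κm colours. By averaging, some colour covers at least ηHK⁷/(4κ) ≥ HK⁵ points of V.

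Otherwise, more than half the points of V see fewer than K⁷ colours. Call a strip *thin* if it contains fewer than ρH points of V. There are at most 2mR·ρH incidences between V and thin strips. So at most 8mρH/δ ≤ |V|/2 points of V lie on δR/4 or more thin strips.

Some point P = (s,x) of V therefore sees fewer than K⁷ colours and lies on fewer than δR/4 thin strips. Since (P,b) is rich, at least δR/(4K⁷) live strips through P are not thin and share one colour.

Each of these strips contains at least ρH − (ρH/2+1) ≥ ρH/4 points (s′,x′) of V with |x′−x| > ρH/4. Such a point shares a σ-strip with P only if |s′−s+σ(x′−x)/H| < 1. This holds for at most 8/ρ+1 ≤ 9/ρ values of σ. The number of points of V covered by the colour is thus at least

(δR/(4K⁷)) · (ρH/4) · (ρ/9) ≥ H²/K^{12} = HK⁵. ∎

Apply the claim greedily until fewer than δN/4 rich pairs remain uncovered. This gives a set C of at most N/(HK⁵) ≤ m/K⁴ cells, covering at least δN/4 pairs. Let Q_{i+1} consist of the queries in Q_i whose probe i+1 lies in C.

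### 4.5 Fixing offsets and contents

Choose the offsets of level i+1 independently and uniformly, without conditioning on 𝓘_i. For a level-(i+1) block v with offset o, let Y_v be the fraction of triples (s,x,b) ∈ (Z∩v)×[K]×[K] for which ((s,o+x),b) is covered by C.

Each such triple has a witness for stage i+1. This follows from (2), from h_{i+1}(s) = h_i(s)+o, and from ⌊θK⌋ = ⌊⌊θH⌋/R⌋.

The Y_v are independent and lie in [0,1]. For uniform x, the value o+x is uniform in [H]. Their average therefore has expectation at least δ/4. By Hoeffding's inequality, it is below δ/8 with probability at most

exp(−2(δ/8)² n_{i+1}) ≤ exp(−2m/H³) < π/2, where π = 2^{−m/H³}.

Here we used 2^{7(i+1)} ≤ H and m ≥ H³.

By (a), the density of 𝓘_i among the inputs with the chosen offsets has expectation at least π. It is therefore at least π/2 with probability at least π/2. So we can fix offsets for which this density is at least π/2 and the average of the Y_v is at least δ/8. This gives (c).

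Among the remaining inputs, keep those with the most frequent contents of C, and call this set 𝓘_{i+1}. This gives (b). Condition (a) holds because

1 + m/H³ + ωm/K⁴ ≤ m/K³.

### 4.6 The contradiction

At stage r, every query in Q_r has the same answer on all inputs in 𝓘_r. Put H = H_r, so leaves have length H².

Discard the triples whose position s is among the first or last 2H positions of its leaf. They form a fraction 4/H ≤ 8^{−r}/2 of all triples. By (c), at least a fraction 8^{−r}/2 of the leaves still contain a triple (s,x,σ) with a witness (θ,t).

Take such a leaf v and any input in 𝓘_r. The height on v is a constant h_v with |h_v − h_r(s) − x| < H. Hence |s+θh_v−t| < H+2r ≤ 2H. The position ⌊t−θh_v⌋ therefore lies in v, and the witness returns the bit of v.

So all inputs in 𝓘_r agree on at least 8^{−r}n_{r+1}/2 > m/H³ leaf bits. This contradicts (a) and proves Theorem 2. ∎

## 5. Proof of Theorem 3

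The first-child/next-sibling encoding preserves preorder, so assume that the tree is binary. Represent Φ by a deterministic bottom-up automaton in which each state q records the set X_q of variables placed in the subtree.

### 5.1 Lexicographic order

**Pieces.** We cluster the tree in the manner of Frederickson [10]. Start with single nodes as pieces. In each round, take a maximal matching among the edges of the tree of pieces whose lower end has at most one child. Merge the matched pairs. Every piece still has at most two children.

Among m ≥ 2 pieces there are at least (m−1)/2 eligible edges, and each meets at most four others. So each round performs at least m/20 merges. After round h there are at most n(19/20)^h pieces, each with at most 2^h nodes. The total time is O(n).

A piece is a subtree with at most two subtrees removed. It consists of at most three maximal preorder intervals, its *segments*.

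For a small constant ε > 0, keep only the rounds h₀ = 0 and h_{s+1} = h_s+g_s, where g_s = max(1,⌊εh_s⌋), stopping at the last round. This gives O(log log n) levels. Put B = 3·2^{g_s}. A piece of level s+1 has B^{O(1)} nodes and consists of at most B/3 pieces of level s, its *parts*.

**Types.** The *type* of a partial assignment into a piece records which variables lie in which segment. It also records the map from the states entering the piece from below to the state at its top. There are O(1) types, and the types on the parts determine the type on the piece.

Suppose p₁,…,p_{i−1} are known and we seek p_i. Call a piece *marked* if it contains one of these nodes. We count only assignments that agree with these known values. Let in_C[χ] be the number of assignments of type χ into C. Let out_C[χ] be the number of assignments outside C that complete type χ to an answer.

For each piece C and each set E of at most k parts, precompute Γ_{C,E}[χ,(χ_e)_{e∈E}]. This is the number of ways to place variables from {x_i,…,x_k} in the other parts so that, together with types χ_e on E, the result is an assignment of type χ. Dynamic programming along the merges computes Γ_{C,E} in time O(B).

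Now let E be the set of marked parts. The array Γ_{C,E} gives in_C from the vectors in_e in O(1) time. For any part C′, the array Γ_{C,E∪{C′}} gives out_{C′} from out_C and the vectors in_e in O(1) time.

**Search.** Let J₁,…,J_m, with m ≤ B, be the segments of parts lying in one segment of C, in preorder. The number of answers with the known prefix and x_i ∈ J_c is λ·ν_c, where

λ = out_C ⊗ ⨂_{e∈E} in_e.

Here ν_c is defined like Γ_{C,E}, with the additional condition x_i ∈ J_c. It depends only on C, E and J_c, has constant dimension, and has entries B^{O(1)}. Build the structure of Lemma 4 for the prefix sums of the ν_c, for all choices of C, E and segment.

The cost per piece is O(B^γ), where γ depends only on Φ. Choose ε with 2^{γε} < 20/19. The total cost is then O(Σ_s n(19/20)^{h_s}2^{γεh_s}) = O(n).

To find p_i, first compute in_C bottom-up for the marked pieces. Then descend from the whole tree, maintaining out_C, the current segment and the residual rank. Each level takes O(1) time. Doing this for i = 1,…,k proves (a). ∎

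### 5.2 An order chosen by the algorithm

**Lemma 9.** Given O(n) nonnegative integer weights w_c ≤ n^{O(1)}, one can preprocess them in time O(n) so that, for every interval J, some fixed bijection

[Σ_{c∈J} w_c] → {(c,e) : c ∈ J, e ∈ [w_c]}

can be evaluated in O(1) time.

*Proof.* Predecessor search among log^{O(1)} n integers takes O(1) time after preprocessing linear in their number [11, 15]. Cut the sequence into chunks of ⌈log² n⌉ weights. Predecessor search on prefix sums handles every interval within a chunk.

There are q = O(n/log² n) chunks. Call an interval of chunks *canonical* if it is a prefix or suffix of a dyadic interval. There are O(q log q) canonical intervals. Every J splits in O(1) time into at most two partial chunks and two canonical intervals, so it remains to handle the latter.

For a chunk of total weight W, split [W] into one range of length 2^b for each 1-bit b of W. For each b, store the list of chunks having that bit, together with prefix counts. For each canonical interval, store a predecessor structure on the prefix sums over b of

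2^b · (number of its chunks having bit b).

This costs O(q log q log n) = O(n).

Given an index, a predecessor search finds b. Dividing the remainder by 2^b selects a chunk from the list and an element of its range for b. A predecessor search within that chunk gives (c,e). ∎

For a node v and a state q with X_q ≠ ∅, let Sol(v,q) be the set of assignments into the subtree of v that yield q. Let Anc(v,q) consist of those whose nodes have lowest common ancestor v. All their sizes are computable bottom-up in O(n) time.

For a child u of v, make (v,q) the parent of (u,q′) if state q′ at u yields q at v when no further variables are placed. By determinism this defines a forest; compare the upwards-deterministic circuits of [1]. The set Sol(v,q) is the disjoint union of the sets Anc(u,q′) over the subtree of (v,q) in this forest. That subtree is an interval in depth-first order. Lemma 9 therefore converts an index into Sol(v,q) to an index into one set Anc(u,q′).

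Split Anc(u,q′) according to the variables placed at u and the states at its children. This writes it as a disjoint union of O(1) products. Every nontrivial factor is a set Sol(·,q″) with X_{q″} ⊊ X_{q′}. Choose the product, split the index by division, and recurse.

The recursion has depth at most k and every step is a bijection. Applying it to the accepting states at the root proves (b). ∎
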